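\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ad{\mathrm{ad}}
\newcommand\tr{\mathrm{tr}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\cF{\mathcal{F}}
\newcommand\lm{\lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand{\phi}{\varphi}

\title{On the similitudes and ideals of axial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

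\begin{document}
\maketitle

\begin{abstract}
We solve a problem of Shpectorov by showing that an automorphism of a simple axial algebra can rescale its Frobenius form, and we find all groups of scalars which arise in finite dimension and characteristic zero. Our examples are of Monster type, and the same construction answers questions on identity elements, radicals and blocks.
\end{abstract}

\section{Introduction}

An \emph{axial algebra}, in the sense of Hall, Rehren and Shpectorov \cite{hrs}, is a commutative algebra generated by idempotents, called axes, whose eigenvectors multiply according to a given fusion law. Two laws have received most of the attention. Algebras of \emph{Jordan type} \cite{jordan} include the Matsuo algebras of $3$-transposition groups. Algebras of \emph{Monster type} include the Griess algebra and the Majorana algebras of Ivanov \cite{ivanov}. In this paper, all axes are primitive, the ground field $\FF$ has characteristic zero, and Monster type always refers to the eigenvalues $\frac14$ and $\frac1{32}$ of the Griess algebra.

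A large part of the theory rests on \emph{Frobenius forms}, the non-zero symmetric bilinear forms satisfying $(uv,w)=(u,vw)$. On a simple axial algebra, any two such forms are proportional. So an automorphism can only multiply the form by a scalar, and in the familiar examples this scalar is $1$. The following appears as Problem 3.3 in the recent list of Gorshkov and Shpectorov \cite{gs}.

\begin{problem*}[Shpectorov]
Is there an axial algebra with a Frobenius form which is not preserved by the automorphism group of the algebra?
\end{problem*}

Direct sums are excluded in \cite{gs} as trivial, and the case singled out is the one where the form is unique up to scaling. We measure the failure of invariance by the following group.

\begin{definition*}
Let $A$ be an algebra with a Frobenius form. We call $g\in\Aut(A)$ a \emph{similitude} with \emph{multiplier} $\mu$ if $(u^g,v^g)=\mu(u,v)$ for all $u,v\in A$. The multipliers of all similitudes form the \emph{multiplier group} $M(A)\leq\FF^\times$.
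\end{definition*}

A theorem of Hall, Segev and Shpectorov \cite{hss} implies that $M(A)=1$ for simple algebras of Jordan type. Our main result says that, for Monster type, every group which could occur does occur.

\begin{theorem*}
A subgroup of $\FF^\times$ is the multiplier group of a finite-dimensional axial algebra if and only if it is finite. Every subgroup of finite order $m\geq2$ is the multiplier group of a simple unital algebra of Monster type of dimension $17m+2$.
\end{theorem*}

It is remarked in \cite{gs} that an example cannot be unital. This is so when the identity has non-zero length, but in our algebras it has length zero.

The examples are glued together from copies of one algebra of dimension $17$, which is of interest in itself. Problem 3.13 of \cite{gs} asks in which classes of axial algebras all simple algebras are unital. We answer this for the two classes above.

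\begin{theorem*}
There is a simple real algebra of Monster type, of dimension $17$, which has a positive definite Frobenius form and no identity. On the other hand, all finite-dimensional simple algebras of Jordan type $\eta$ are unital if and only if $-1/\eta$ is not a positive integer.
\end{theorem*}

The $17$-dimensional algebra violates the Norton inequality, and we do not know whether every finite-dimensional Majorana algebra is unital.

Finally, we consider ideals. The \emph{radical} $R(A)$ of Khasraw, M\textsuperscript{c}Inroy and Shpectorov \cite{kms} is the largest ideal which avoids the generating axes. Mamontov, Shpectorov and Zhelyabin \cite{msz} introduced the \emph{Jacobson radical} $J(A)$, the intersection of the maximal ideals, and the \emph{block} of a generating axis, the ideal which it generates. They asked whether $R(A)=J(A)$, whether each block is indecomposable, and whether one block can properly contain another \cite[Problems 3.6, 3.8 and 3.9]{gs}. Peng \cite{peng} found a $2$-dimensional algebra with $R(A)\neq J(A)$ and two nested blocks. Its fusion law is far from the usual ones, in that the $0$-eigenspace of an axis need not be a subalgebra. We answer all three questions within Monster type.

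\begin{theorem*}
Every non-empty finite poset $P$ is the poset of blocks of a finite-dimensional algebra $A$ of Monster type with $R(A)=0$, and $J(A)\neq0$ unless $P$ is an antichain. Moreover, a block of an algebra of Monster type can be a direct sum of two simple algebras.
\end{theorem*}

Section \ref{sec:axial} collects the definitions and known results which we use. In Section \ref{sec:mult}, we show that multiplier groups are finite and give conditions which make them trivial. Section \ref{sec:construction} contains the $17$-dimensional algebra and the gluing construction. We prove the main theorem in Section \ref{sec:main}, and the remaining two in Section \ref{sec:ideals}.

\section{Axial algebras}\label{sec:axial}

\subsection{Fusion laws and axes}

All algebras are commutative, but not necessarily associative or unital. For $a\in A$, we write $\ad_a$ for multiplication by $a$ and $A_\lm(a)$ for its $\lm$-eigenspace. A \emph{fusion law} is a finite set $\cF\subset\FF$ with a symmetric map $\star\colon\cF\times\cF\to2^\cF$.

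\begin{definition}
An \emph{axis} for $\cF$ is a non-zero idempotent $a$ such that $A=\bigoplus_{\lm\in\cF}A_\lm(a)$, $A_1(a)=\FF a$ and
\[
A_\lm(a)A_\mu(a)\subseteq\bigoplus_{\nu\in\lm\star\mu}A_\nu(a)\qquad\mbox{for }\lm,\mu\in\cF.
\]
An \emph{axial algebra} is an algebra $A$ together with a generating set $X$ of axes.
\end{definition}

The two laws which concern us are shown in Figure \ref{laws}, where $\eta\neq0,1$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}[t]{c||c|c|c}
 & $1$ & $0$ & $\eta$\\ \hline\hline
$1$ & $1$ & & $\eta$\\ \hline
$0$ & & $0$ & $\eta$\\ \hline
$\eta$ & $\eta$ & $\eta$ & $1,0$
\end{tabular}
\qquad
\begin{tabular}[t]{c||c|c|c|c}
 & $1$ & $0$ & $\frac14$ & $\frac1{32}$\\ \hline\hline
$1$ & $1$ & & $\frac14$ & $\frac1{32}$\\ \hline
$0$ & & $0$ & $\frac14$ & $\frac1{32}$\\ \hline
$\frac14$ & $\frac14$ & $\frac14$ & $1,0$ & $\frac1{32}$\\ \hline
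$\frac1{32}$ & $\frac1{32}$ & $\frac1{32}$ & $\frac1{32}$ & $1,0,\frac14$
\end{tabular}
\caption{The laws of Jordan type $\eta$ and of Monster type}
\label{laws}
\end{figure}

In both cases, the linear map $\tau_a$ which negates the last eigenspace and fixes the others is an automorphism, the \emph{Miyamoto involution} of $a$. Being a polynomial in $\ad_a$, it leaves invariant every subalgebra containing $a$. We write $\phi_a(u)a$ for the component of $u$ in $A_1(a)$.

\subsection{Frobenius forms}

Given a Frobenius form, we call $(u,u)$ the \emph{length} of $u$ and write $A^\perp$ for the radical of the form. We need the following facts from \cite{kms}.

\begin{theorem}\label{known}
Let $(A,X)$ be an axial algebra with a Frobenius form.
\begin{enumerate}
\item[$1.$] The eigenspaces of an axis $a$ are pairwise orthogonal. In particular, $(a,u)=\phi_a(u)(a,a)$ for all $u\in A$.
\item[$2.$] Some axis in $X$ has non-zero length.
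\item[$3.$] $A^\perp$ is an ideal. If all axes in $X$ have non-zero length, then $A^\perp=R(A)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{simple}
Let $(A,X)$ be an axial algebra with a Frobenius form.
\begin{enumerate}
\item[$1.$] If $A$ is simple, then the form is non-degenerate and unique up to scaling.
\item[$2.$] Suppose that all axes in $X$ have non-zero length, and that the graph on $X$ joining $a$ to $b$ when $(a,b)\neq0$ is connected. Then $A/A^\perp$ is simple.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A$ is simple, then $A^\perp=0$. Given two Frobenius forms and $a\in X$, some non-trivial linear combination of them gives $a$ length zero. Its radical is an ideal containing $a$, so this combination is zero.

For the second part, an ideal containing $a\in X$ contains $\phi_b(a)b$ for all $b\in X$, and hence all neighbours of $a$. So a proper ideal avoids $X$ and therefore lies in $R(A)=A^\perp$.
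\end{proof}

We also use two results which are specific to our fusion laws. The first is \cite[Theorem 4.1]{hss}. The second is read off from the Norton-Sakuma theorem, in the version proved by Franchi, Mainardis and Shpectorov \cite{fms}; see \cite[Section 5.1]{survey}.

\begin{theorem}\label{special}
\begin{enumerate}
\item[$1.$] An algebra of Jordan type has a Frobenius form for which every axis has length $1$.
\item[$2.$] For any two axes $a$ and $b$ of Monster type, $\phi_a(b)=\phi_b(a)$, and this scalar is zero only when $ab=0$.
\end{enumerate}
\end{theorem}

\section{Multipliers}\label{sec:mult}

\subsection{Finiteness}

It is well known that idempotents are critical points of a cubic polynomial. The next lemma is a form of this observation.

\begin{lemma}\label{lengths}
The idempotents of a finite-dimensional algebra $A$ with a Frobenius form have only finitely many lengths.
\end{lemma}

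\begin{proof}
We may assume that $\FF$ is algebraically closed. It is enough to show that the length is constant on each irreducible component of the variety of idempotents. Let $K$ be the function field of a component and $u\in A\otimes K$ its generic point. An $\FF$-derivation $\partial$ of $K$ acts on $A\otimes K$, and $u=u^2$ gives $\partial u=2u\,\partial u$. Hence
\[
(u,\partial u)=2(u,u\,\partial u)=2(u^2,\partial u)=2(u,\partial u).
\]
So $\partial(u,u)=2(u,\partial u)=0$ for all $\partial$. As the characteristic is zero, $(u,u)\in\FF$.
\end{proof}

\begin{proposition}\label{finite}
If $A$ is a finite-dimensional axial algebra with a Frobenius form, then $M(A)$ is finite.
\end{proposition}

\begin{proof}
By Theorem \ref{known}, there is an axis $a$ of non-zero length. If $g$ has multiplier $\mu$, then $a^g$ is an idempotent of length $\mu(a,a)$. Now apply Lemma \ref{lengths}.
\end{proof}

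To find $M(A)$ exactly, we use the \emph{Casimir element} $\kappa=\sum_j u_ju_j^*$. Here $A$ is finite-dimensional, the form is non-degenerate, and $(u_j)$ and $(u_j^*)$ are dual bases. The sum does not depend on their choice.

\begin{lemma}\label{casimir}
If $\tr(\ad_\kappa^m)\neq0$, then $\mu^m=1$ for all $\mu\in M(A)$.
\end{lemma}

\begin{proof}
Let $g$ have multiplier $\mu$. The basis dual to $(u_j^g)$ is $(\mu^{-1}(u_j^*)^g)$, whence $\kappa^g=\mu\kappa$. So $\ad_\kappa$ is conjugate to $\mu\,\ad_\kappa$.
\end{proof}

\subsection{Invariant forms}

\begin{proposition}\label{invariant}
Let $(A,X)$ be an axial algebra with a Frobenius form. Each of the following implies that $M(A)=1$.
\begin{enumerate}
\item[$1.$] $A$ has an identity of non-zero length.
\item[$2.$] $A$ is simple and of Jordan type.
\item[$3.$] $A$ is of Monster type, and the graph on $X$ joining $a$ to $b$ when $ab\neq0$ is connected.
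\end{enumerate}
\end{proposition}

\begin{proof}
The first case is clear. In the second, all axes have the same non-zero length, by Corollary \ref{simple} and Theorem \ref{special}.

In the third case, any two axes satisfy $\phi_a(b)(a,a)=\phi_b(a)(b,b)$. By Theorem \ref{special}, axes of different lengths therefore have product zero. So all axes in $X$ have the same length, which is non-zero. If $a\in X$ and $g$ has multiplier $\mu\neq1$, then $X\subseteq A_0(a^g)$. This is impossible, since $A_0(a^g)$ is a proper subalgebra.
\end{proof}

If the fusion law may be chosen freely, then small examples exist.

\begin{example}
Let $A$ be the complex algebra with basis $u,v,w$, where
\[
u^2=v,\qquad v^2=w,\qquad vw=\tfrac12u,\qquad (u,v)=2,\qquad (w,w)=1,
\]
and the other products and values of the form on the basis are zero. This is a non-degenerate Frobenius form. For a primitive fifth root of unity $\zeta$, the map $g=\mathrm{diag}(\zeta,\zeta^2,\zeta^4)$ is a similitude with multiplier $\zeta^3$. The element $a=u+v+w$ is an idempotent with eigenvalues $1$ and $\frac12(-1\pm\sqrt{-1})$, and its five images under $\la g\ra$ span $A$. So $A$ is axial for the law on these three eigenvalues which imposes no conditions. As $(a,a)=5$ and $(a,a^g)=2\zeta+2\zeta^2+\zeta^4\neq0$, it is simple by Corollary \ref{simple}.
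\end{example}

For Monster type, Proposition \ref{invariant} shows that we need several sets of axes which annihilate one another, while the subalgebras which they generate do not. We now arrange this.

\section{A construction of algebras of Monster type}\label{sec:construction}

\subsection{An algebra of dimension 17}

Let $V$ be the $\FF$-space with basis $r_1,r_2,r_4,r_5$ and symmetric bilinear form $\la\cdot,\cdot\ra$ given by the Gram matrix
\[
\begin{pmatrix}4&-2&0&1\\-2&4&-1&0\\0&-1&4&-2\\1&0&-2&4\end{pmatrix}.
\]
Over $\QQ$, this matrix is positive definite by diagonal dominance. Set $r_3=-r_1-r_2$ and $r_6=-r_4-r_5$, and call $\{1,2,3\}$ and $\{4,5,6\}$ the \emph{triples}. Then $\la r_i,r_i\ra=4$ for all $i$, and $\la r_i,r_j\ra=-2$ for distinct $i$ and $j$ in the same triple. For $i$ and $j$ in different triples, $\la r_i,r_j\ra$ is $0$ if $|i-j|=3$, and $\pm1$ otherwise.

Let $H$ be the $10$-dimensional Jordan algebra of self-adjoint endomorphisms of $V$, with product $s\circ t=\frac12(st+ts)$ and identity $e$. Let $p_i\in H$ be the orthogonal projection onto $\FF r_i$. Note that $\tr(p_ip_j)=\frac1{16}\la r_i,r_j\ra^2$.

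\begin{definition}
Let $B=H\oplus\FF x_1\oplus\dots\oplus\FF x_6$ and $S=B\oplus\FF n$. For $s,t\in H$, we set
\begin{gather*}
s\cdot t=s\circ t,\qquad s\cdot x_i=\tr(sp_i)x_i,\qquad s\cdot n=\tfrac1{16}\tr(s)n,\\
x_i^2=p_i,\qquad x_ix_j=\tfrac14x_k\quad\mbox{if $\{i,j,k\}$ is a triple},\\
n^2=\tfrac1{16}e,\qquad x_3x_6=n,\qquad x_3n=x_6,\qquad x_6n=x_3.
\end{gather*}
All remaining products among $x_1,\dots,x_6,n$ are zero. We give $S$ the form for which $(s,t)=\tr(st)$ on $H$, while $x_1,\dots,x_6,n$ are orthonormal and orthogonal to $H$.
\end{definition}

The products not involving $n$, and the axes below, are those familiar from the weight two space of a lattice vertex operator algebra $V_L^+$; see \cite{flm,dlmn}. Jordan algebras play a similar role in Whybrow's algebras \cite{whybrow}. What we add is the vector $n$. It is a product of products of axes, but it lies outside the spine of \cite{kms}, the space obtained by multiplying by one axis at a time. This is what will leave its square free to be changed.

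The trilinear form $\theta(u,v,w)=(u\cdot v,w)$ is symmetric. Indeed, in any order of the arguments, its values on $H\cup\{x_1,\dots,x_6,n\}$ are
\begin{gather*}
\theta(s,t,t')=\tr(stt'),\qquad\theta(s,x_i,x_i)=\tr(sp_i),\qquad\theta(s,n,n)=\tfrac1{16}\tr(s),\\
\theta(x_1,x_2,x_3)=\theta(x_4,x_5,x_6)=\tfrac14,\qquad\theta(x_3,x_6,n)=1,
\end{gather*}
and zero otherwise. So we have a Frobenius form. It is defined over $\QQ$, where it is positive definite, and hence it is non-degenerate.

\begin{lemma}\label{axes}
For $i\in\{1,2,4,5\}$, the element $a_i=\frac12(p_i+x_i)$ is an axis of Monster type in $S$. Its $\frac1{32}$-eigenspace contains $n$, and its other eigenspaces lie in $B$.
\end{lemma}

\begin{proof}
Write $a=a_i$. Then $a^2=\frac14(p_i+2x_i+p_i)=a$. Let the triples be $\{i,j,k\}$ and $\{i',j',k'\}$, where $|i-i'|=3$, $\{k,k'\}=\{3,6\}$. Let $H=\FF p_i\oplus H_0\oplus H_{1/2}$ be the Peirce decomposition for $p_i$, so that $\tr(sp_i)=0$ for $s\in H_0\oplus H_{1/2}$. We have $ax_j=ax_k=\frac18(x_j+x_k)$, and the eigenspaces are
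\begin{align*}
S_1(a)&=\FF a,\\
S_0(a)&=H_0\oplus\FF(p_i-x_i)\oplus\FF(x_j-x_k)\oplus\FF x_{i'},\\
S_{1/4}(a)&=H_{1/2}\oplus\FF(x_j+x_k),\\
S_{1/32}(a)&=\FF x_{j'}\oplus\FF x_{k'}\oplus\FF n.
\end{align*}
These add up to $S$ and are pairwise orthogonal. Also, $(uv,a)=(u,va)=0$ when $v\in S_0(a)$. So the fusion law follows once we show that $\theta$ vanishes on three eigenvectors in two cases: when an odd number of them have eigenvalue $\frac1{32}$; and when none has eigenvalue $\frac1{32}$ and an odd number have eigenvalue $\frac14$.

Each value of $\theta$ listed above has an even number of arguments from $\{x_{j'},x_{k'},n\}$. This settles the first case.

For the second, let $E$ be the span of $H$, $x_i$, $x_j$, $x_k$ and $x_{i'}$. Define a linear map $\sigma$ on $E$ which acts on $H$ as conjugation by the reflection in $r_i$, fixes $x_i$ and $x_{i'}$, and interchanges $x_j$ and $-x_k$. The reflection sends $r_j$ to $r_i+r_j=-r_k$. So $\sigma$ interchanges $p_j$ and $p_k$ and fixes $p_i$ and $p_{i'}$. It follows that $\sigma$ preserves $\theta$ on $E$. Since it fixes $S_1(a)\oplus S_0(a)$ and negates $S_{1/4}(a)$, we are done.
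\end{proof}

\begin{proposition}\label{seed}
The algebra $S$ is generated by $a_1,a_2,a_4,a_5$. It is simple and it has no identity.
\end{proposition}

\begin{proof}
Let $T$ be the subalgebra generated by the four axes. Their Miyamoto involutions fix $H$ and negate $x_5$, $x_4$, $x_2$ and $x_1$, respectively. Hence $T$ contains $p_i$ and $x_i$ for $i\in\{1,2,4,5\}$. It then contains $x_3=4x_1x_2$, $x_6=4x_4x_5$ and $n=x_3x_6$.

For $u,v\in V$, let $u\odot v\in H$ be the map $w\mapsto\la u,w\ra v+\la v,w\ra u$. Then $p_i=\frac18r_i\odot r_i$ and
\[
p_i\circ(u\odot v)=\tfrac18\bigl(\la r_i,u\ra\, r_i\odot v+\la r_i,v\ra\, r_i\odot u\bigr).
\]
So $r_i\odot r_j\in T$ whenever $r_i$ and $r_j$ are non-orthogonal basis vectors of $V$. Multiplying $r_1\odot r_2$ by $p_4$ and by $p_5$ yields the remaining two elements, $r_1\odot r_4$ and $r_2\odot r_5$. Thus $H\subseteq T$ and $T=S$.

We have $(a_i,a_i)=\frac12$, and $(a_i,a_j)=\frac1{64}\la r_i,r_j\ra^2$ for $i\neq j$. So the graph in Corollary \ref{simple} is a $4$-cycle and $S$ is simple.

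Finally, $\ad_e$ acts as $1$ on $B$ and as $\frac14$ on $n$. So $e$ is not an identity, yet it is the only $u\in S$ with $eu=e$.
\end{proof}

\subsection{Gluing}

Let $I$ be a non-empty set and $C$ an algebra. For each $i\in I$, choose an element $c_i\in C$ and a linear map $f_i\colon C\to\FF$, and assume that the $c_i$ generate $C$. Let $S_i$ be a copy of $S$, and write $B_i$, $e_i$ and $n_i$ for the copies of $B$, $e$ and $n$ in it.

\begin{definition}
The \emph{glued algebra} is the space $A=C\oplus\bigoplus_{i\in I}S_i$ with the following product. Within $C$ and within each $S_i$ the product is the given one, except that now
\[
n_i^2=\tfrac1{16}e_i+c_i.
\]
For $c\in C$ and $i\neq j$, we set
\[
cn_i=f_i(c)n_i,\qquad cB_i=0,\qquad S_iS_j=0.
\]
We let $X$ consist of the copies of $a_1,a_2,a_4,a_5$ in all of the $S_i$.
\end{definition}

\begin{proposition}\label{glue}
The glued algebra $(A,X)$ is an axial algebra of Monster type.
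\end{proposition}

\begin{proof}
Let $a\in X\cap S_i$ and $Z=C\oplus\bigoplus_{j\neq i}S_j$. The eigenspaces of $a$ in $A$ are the same as in $S_i$, except that $Z$ is added to the $0$-eigenspace.

Now $Z$ is a subalgebra, $ZB_i=0$ and $Zn_i\subseteq\FF n_i$. By Lemma \ref{axes}, every product of an element of $Z$ with an eigenvector therefore obeys the fusion law. The product of two eigenvectors in $S_i$ has changed only if both have eigenvalue $\frac1{32}$. In that case it has changed by a multiple of $c_i\in A_0(a)$, which the law allows. So $a$ is an axis.

The proof of generation in Proposition \ref{seed} does not use $n^2$. So the subalgebra generated by $X$ contains every $S_i$. It then contains every $c_i$, and hence $C$.
\end{proof}

The ideals and forms of $A$ are controlled by the data in $C$.

\begin{proposition}\label{ideals}
The ideals of $A$ are precisely the subspaces $D\oplus\bigoplus_{i\in U}S_i$, where $D$ is an ideal of $C$, $U\subseteq I$, and
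\[
c_i\in D\mbox{ for all }i\in U,\qquad f_i(D)=0\mbox{ for all }i\notin U.
\]
\end{proposition}

\begin{proof}
It is immediate from the product that each such subspace is an ideal. Conversely, let $K$ be an ideal. The map $\ad_{e_i}$ acts as $1$ on $B_i$, as $\frac14$ on $n_i$ and as $0$ on the other summands. So the projection of $A$ onto $S_i$ is a polynomial in $\ad_{e_i}$, and
\[
K=(K\cap C)\oplus\bigoplus_{i\in I}(K\cap S_i).
\]
The original product of $S_i$ is the product of $A$ followed by this projection. Hence $K\cap S_i$ is an ideal for the original product, and by Proposition \ref{seed} it is $0$ or $S_i$. Put $D=K\cap C$ and $U=\{i:S_i\subseteq K\}$. If $i\in U$, then $c_i=n_i^2-\frac1{16}e_i\in D$. If $f_i(D)\neq0$, then $n_i\in K$ and so $i\in U$.
\end{proof}

\begin{proposition}\label{form}
Suppose that $C$ has a Frobenius form and that there are $\lm_i\in\FF^\times$ with $(c,c_i)=\lm_if_i(c)$ for all $c\in C$ and $i\in I$. Scale the form on $S_i$ by $\lm_i$. Then the orthogonal sum of these forms and the form on $C$ is a Frobenius form on $A$.
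\end{proposition}

\begin{proof}
The expression $(uv,w)$ is symmetric when all three arguments lie in the same summand. Take each argument in $C$, in some $B_i$, or equal to some $n_i$. The only other values which can be non-zero are $(n_i^2,c)=(c_i,c)$ and $(cn_i,n_i)=\lm_if_i(c)$, and these are equal.
\end{proof}

\section{Algebras with a given multiplier group}\label{sec:main}

Let $M$ be a non-trivial subgroup of $\FF^\times$. Take $C=\FF y\oplus\FF z$ to be the algebra of dual numbers, with identity $y$ and $z^2=0$. It has a Frobenius form given by
\[
(y,z)=1,\qquad(y,y)=(z,z)=0.
\]
We use $I=M$ as the index set and, for $\lm\in M$, put
\[
c_\lm=y+\tfrac34\lm z,\qquad f_\lm(y)=\tfrac34,\qquad f_\lm(z)=\lm^{-1}.
\]
Since $|M|\geq2$, the $c_\lm$ span $C$. Let $A_M$ be the glued algebra. We have $(c,c_\lm)=\lm f_\lm(c)$ for all $c\in C$. So Proposition \ref{form} gives a Frobenius form on $A_M$, in which the form on the copy $S_\lm$ is scaled by $\lm$.

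\begin{lemma}\label{AM}
The algebra $A_M$ is simple, and $M\leq M(A_M)$.
\end{lemma}

\begin{proof}
Consider a non-zero ideal, with $D$ and $U$ as in Proposition \ref{ideals}. Then $D\neq0$, since $c_\lm\in D$ for $\lm\in U$. Every non-zero ideal of $C$ contains $z$, and $f_\lm(z)\neq0$ for all $\lm$. Hence $U=M$, and then $D=C$.

For $\mu\in M$, let $g$ be the linear map which fixes $y$, sends $z$ to $\mu z$, and takes each copy $S_\lm$ identically onto $S_{\mu\lm}$. It is an automorphism of $C$ with $c_\lm^g=c_{\mu\lm}$ and $f_{\mu\lm}(c^g)=f_\lm(c)$. So it is an automorphism of $A_M$. It multiplies the form on every summand by $\mu$.
\end{proof}

Taking $M$ infinite, we see that Proposition \ref{finite} fails in infinite dimension. We can now prove our main result.

\begin{theorem}\label{main}
A subgroup $M$ of $\FF^\times$ is the multiplier group of a finite-dimensional axial algebra if and only if it is finite. If $M$ has finite order $m\geq2$, then $A_M$ is a simple unital algebra of Monster type of dimension $17m+2$, its Frobenius form is unique up to scaling, and $M(A_M)=M$.
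\end{theorem}

\begin{proof}
Finiteness is necessary by Proposition \ref{finite}, and the trivial group is the multiplier group of the algebra $\FF$. So let $M$ have finite order $m\geq2$. Then $M$ consists of all the roots of $t^m-1$, and these sum to zero.

By Proposition \ref{glue}, Lemma \ref{AM} and Corollary \ref{simple}, $A_M$ is a simple algebra of Monster type whose form is unique up to scaling. The element $y+\sum_{\lm\in M}e_\lm$ acts as $1$ on $C$ and on every $B_\lm$. It acts on $n_\lm$ as $\frac34+\frac14$, so it is an identity.

It remains to prove that $M(A_M)\leq M$. Let $k$ be the Casimir element of $S$. It is defined over $\QQ$, and over $\RR$ we may write it as
\[
k=\sum_{j=1}^{10}s_j^2+\sum_{i=1}^6p_i+\tfrac1{16}e,
\]
where the $s_j$ form an orthonormal basis of $H$. So $k\in H$ is a positive definite operator on $V$. The eigenvalues of $\ad_k$ on $S$ are the averages of pairs of eigenvalues of $k$, the numbers $\tr(kp_i)$, and $\frac1{16}\tr(k)$. All of them are positive.

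Writing $k_\lm$ for the copy of $k$ in $S_\lm$, the Casimir element of $A_M$ is
\[
\kappa=2yz+\sum_{\lm\in M}\lm^{-1}(k_\lm+c_\lm)=\bigl(2+\tfrac34m\bigr)z+\sum_{\lm\in M}\lm^{-1}k_\lm.
\]
So $\ad_\kappa$ is nilpotent on $C$, and it acts on $S_\lm$ as $\lm^{-1}L$. Here
\[
L=\ad_k+\bigl(2+\tfrac34m\bigr)\pi
\]
and $\pi$ is the projection of $S$ onto $\FF n$ along $B$. The map $L$ is defined over $\QQ$ and has positive eigenvalues. Therefore $\tr(\ad_\kappa^m)=m\,\tr(L^m)$ is a positive rational number. By Lemma \ref{casimir}, every multiplier is a root of $t^m-1$ and so lies in $M$.
\end{proof}

\begin{example}
For $M=\{\pm1\}$, we get a simple unital algebra of Monster type over $\QQ$. It has dimension $36$, it is generated by eight axes, and it has an automorphism of order $2$ which negates its Frobenius form.
\end{example}

\section{Identity elements, radicals and blocks}\label{sec:ideals}

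\subsection{Identity elements}

A \emph{trace} for a Frobenius form is a linear map $\Tr\colon A\to\FF$ with $(u,v)=\Tr(uv)$. Unital algebras have one, and Desmet asked to what extent non-unital axial algebras do \cite[Problem 3.14]{gs}. If $A$ is finite-dimensional and the form is non-degenerate, then a trace can be written as $(t,\cdot)$, and $(tu,v)=(u,v)$ shows that $t$ is an identity. So Proposition \ref{seed} gives the following.

\begin{theorem}
Over $\RR$, the algebra $S$ is a simple $17$-dimensional algebra of Monster type with a positive definite Frobenius form. It has neither an identity nor a trace.\qed
\end{theorem}

Note that $S$ is not a Majorana algebra. For $u=e+n$ and $v=x_3+x_6$, we find $(u^2,v^2)=\frac{25}8$ and $(uv,uv)=8$, contrary to the Norton inequality $(u^2,v^2)\geq(uv,uv)$.

For Jordan type, the answer depends on the parameter. The smallest example in the next proof is the $2$-dimensional algebra with $\eta=-1$ from \cite{jordan}.

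\begin{theorem}
All finite-dimensional simple algebras of Jordan type $\eta$ over $\FF$ are unital if and only if $-1/\eta$ is not a positive integer.
\end{theorem}

\begin{proof}
Suppose that $-1/\eta$ is not a positive integer, and let $A$ be such an algebra. For any two axes, $ab=\phi_a(b)a+\frac\eta2(b-b^{\tau_a})$, and so $A$ is spanned by axes. The form from Theorem \ref{special} is non-degenerate. Hence there is a unique $t\in A$ with $(t,u)=\tr(\ad_u)$ for all $u\in A$.

Let $a$ be any axis. Since $\tau_a$ is both an automorphism and an isometry, it fixes $t$. So $t\in A_1(a)\oplus A_0(a)$, and
\[
ta=(t,a)a=\gamma a,\qquad\mbox{where }\gamma=1+\eta\dim A_\eta(a)\neq0.
\]
By the fusion law, $\ad_t$ preserves each eigenspace of $a$ and hence commutes with $\ad_a$; this is the Seress Lemma \cite{hrs}. As the axes span $A$, the map $\ad_t$ commutes with all multiplications. Its $\gamma$-eigenspace is therefore a non-zero ideal, and $\gamma^{-1}t$ is an identity.

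Conversely, let $\eta=-1/m$ for a positive integer $m$. Let $N$ be the Matsuo algebra of the symmetric group $G$ of degree $m+2$, which is of Jordan type $\eta$ \cite{jordan}. The transpositions form a basis of axes of length $1$. Two distinct transpositions have product zero and are orthogonal if they commute. Otherwise,
\[
a\cdot b=\tfrac\eta2(a+b-a^b)\qquad\mbox{and}\qquad(a,b)=\tfrac\eta2.
\]
By Corollary \ref{simple}, $N/N^\perp$ is a simple algebra of Jordan type $\eta$. The $G$-fixed vectors of $N$ are the multiples of the sum $s$ of all transpositions. Each transposition $a$ fails to commute with exactly $2m$ others, so $(s,a)=1+m\eta=0$ and $s\in N^\perp$. By Maschke's theorem, $G$ fixes no non-zero vector of $N/N^\perp$. In particular, this algebra has no identity.
\end{proof}

\subsection{Radicals and blocks}

\begin{theorem}
Let $P$ be a non-empty finite poset. There is an algebra $A$ of Monster type and dimension $18|P|$ whose lattice of ideals is the lattice of down-sets of $P$. Its blocks, ordered by inclusion, form a poset isomorphic to $P$. Moreover, $R(A)=0$, while $J(A)\neq0$ unless $P$ is an antichain.
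\end{theorem}

\begin{proof}
Take $I=P$, and let $C$ have a basis of idempotents $c_i$ with $c_ic_j=0$ for $i\neq j$. Put $f_j(c_i)=1$ if $j\leq i$, and $f_j(c_i)=0$ otherwise. Let $A$ be the glued algebra.

Every ideal $D$ of $C$ is spanned by $\{c_i:i\in W\}$ for some $W\subseteq P$. The conditions of Proposition \ref{ideals} say that $U\subseteq W$, and that $j\in U$ whenever $j\leq i\in W$. That is, $U=W$ is a down-set.

The block of a generating axis in $S_i$ corresponds to $\{j:j\leq i\}$, so the blocks are ordered as in $P$. Every non-zero ideal contains some $S_i$, and so $R(A)=0$. The maximal ideals correspond to the sets $P\setminus\{i\}$ with $i$ maximal. Hence $J(A)$ corresponds to the set of non-maximal elements of $P$.
\end{proof}

Following \cite{gs}, an algebra is \emph{indecomposable} if it is not a sum of its proper ideals. The block of $a$ is never a sum of smaller ideals of $A$, since $\phi_a$ vanishes on all of these. However, it can be a sum of its own proper ideals.

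\begin{theorem}
There is an algebra of Monster type and dimension $54$ with a block which is a direct sum of two simple algebras.
\end{theorem}

\begin{proof}
Take $I=\{1,2,3\}$ and let $C$ have basis $c_1,c_2,c_3$, where
\[
c_3c_1=c_2,\qquad c_3c_2=c_1,
\]
and all other products of basis vectors are zero. Let $f_1,f_2,f_3$ be the dual basis, and let $A$ be the glued algebra.

Consider an ideal with $1\in U$. Then $c_1\in D$, whence $c_2\in D$ and $2\in U$. On the other hand, $U=\{1,2\}$ and $D=\FF c_1\oplus\FF c_2$ satisfy the conditions of Proposition \ref{ideals}. So the block of a generating axis in $S_1$ is
\[
(S_1\oplus\FF c_1)\oplus(S_2\oplus\FF c_2).
\]
The two bracketed subspaces are subalgebras which annihilate each other. Each is a glued algebra with one index and with $f_i(c_i)=1$, and so is simple by Proposition \ref{ideals}.
\end{proof}

\end{document}
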